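\documentclass[11pt,a4paper,fleqn]{scrartcl}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A sharp bound for the buckling load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textsc{Abstract.}
We study a maximization problem from the theory of clamped plates. Given a bounded convex set $\Omega$ in the plane, we compare its buckling load $\Lambda(\Omega)$ with the first Dirichlet eigenvalue $\lambda(\Omega)$ of the Laplacian. Payne proved in 1960 that $\Lambda\le4\lambda$, and it was recently discovered that the factor $4$ is not optimal. We find the optimal one, proving that
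\[
\Lambda(\Omega)\le\sigma\lambda(\Omega)-\frac{1}{10\,(\diam\Omega)^{2}},
\]
where $\sigma=3.7570\ldots$ is the value of $\Lambda/\lambda$ on an infinite strip. Long rectangles show that neither $\sigma$ nor the order of the remainder can be improved. Some open questions are collected at the end.
\end{abstract}

\section{Introduction}

A thin plate, clamped along its edge and compressed in its own plane, stays flat until the load reaches a critical value, and then it buckles. This value is governed by a fourth order equation with no maximum principle, and it is much harder to estimate than the fundamental frequency of a membrane of the same shape. It is therefore natural to ask how large the first quantity can be in terms of the second. Here we answer this question for convex plates.

For a bounded open set $\Omega\subset\R^{2}$, the buckling load and the first membrane eigenvalue are
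\begin{equation}
\label{def}
\Lambda(\Omega)=\min_{U\in H_{0}^{2}(\Omega)\setminus\{0\}}\frac{\int_{\Omega}|\Delta U|^{2}}{\int_{\Omega}|\nabla U|^{2}},
\qquad
\lambda(\Omega)=\min_{u\in H_{0}^{1}(\Omega)\setminus\{0\}}\frac{\int_{\Omega}|\nabla u|^{2}}{\int_{\Omega}u^{2}}.
\end{equation}
A minimizer for $\Lambda(\Omega)$ is a weak solution of
\[
\begin{cases}
\Delta^{2}U+\Lambda(\Omega)\Delta U=0&\text{in }\Omega,\\
U=\frac{\de U}{\de\nu}=0&\text{on }\de\Omega.
\end{cases}
\]
Using the square of the membrane eigenfunction as a test function, Payne \cite{p60} proved that
\begin{equation}
\label{payne}
\Lambda(\Omega)\le4\lambda(\Omega)
\end{equation}
for convex $\Omega$. Equality holds on an interval, and for a long time the infinite strip was believed to make \eqref{payne} sharp. Acampora, Cristoforoni, Nitsch and Trombetti \cite{acnt1} showed that this is false: in every dimension $n\ge2$, the factor $4$ can be replaced by some $C_{n}<4$. In a strip it is advantageous to oscillate in the longitudinal direction, a phenomenon analysed further in \cite{acnt2}. These results leave the optimal constant undetermined.

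Other comparisons between plates and membranes can be found in \cite{al,blps,k,p55}. Sharp inequalities for convex sets in which the strip is extremal are proved in \cite{dp,deng}.

In Section \ref{sec:strip} we deal with the strip, where the ratio $\Lambda/\lambda$ equals
\begin{equation}
\label{sigma}
\sigma=\frac{4(a^{2}+b^{2})}{\pi^{2}},\qquad a\tanh a=1,\quad b\tan b=-1,\quad a>0,\quad\frac\pi2<b<\pi,
\end{equation}
and we establish some properties of its buckling profile.

Section \ref{sec:membrane} concerns the membrane eigenfunction $u$ of a convex set. We introduce a quantity $\D$, proportional to the deficit in Payne's computation, and we find a direction in which the variation of $u$ is controlled by $\D$. The tool is an auxiliary convex body of area $2\D$, obtained from a divergence-free tensor. The idea of realizing such a body through an Airy potential is due to Deng \cite{deng}, who used it for the torsion function.

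In Section \ref{sec:main} we prove that every bounded convex planar set satisfies
\[
\Lambda(\Omega)\le\sigma\lambda(\Omega)-\frac{1}{10\,(\diam\Omega)^{2}}.
\]
Thus $\sigma$ is the optimal constant in Payne's inequality in the plane, and no bounded convex set attains it. For the proof we transplant the profile of the strip to $\Omega$, as a function of $u$ and $|\nabla u|$, and we let it oscillate in the direction found before. The last section contains some comments and open problems.

\section{Buckling problem in a strip}
\label{sec:strip}
Points of the plane are denoted by $(y,z)$. Separating real and imaginary parts, we may use complex test functions in \eqref{def}. With $a,b$ as in \eqref{sigma} we set $k=2a/\pi$ and $q=2b/\pi$, so that $\sigma=k^{2}+q^{2}$. One has $a=1.1996786\ldots$, $b=2.7983860\ldots$, and
\begin{equation}
\label{numbers}
\begin{gathered}
\sigma=3.757067\ldots,\qquad k^{2}=0.583297\ldots,\qquad q^{2}=3.173770\ldots,\\
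\frac{1}{\cosh a}=0.552434\ldots,\qquad-\frac{1}{\cos b}=1.061931\ldots
\end{gathered}
\end{equation}
All the decimal constants below follow from these by elementary arithmetic.

The buckling load of the strip is known (see \cite{acnt1,acnt2}). We include the lower bound for completeness.

\begin{prop}
\label{prop:strip}
If a bounded open set $\Omega$ is contained in $\{|y|<\pi/2\}$, then $\Lambda(\Omega)\ge\sigma$.
\end{prop}
\begin{proof}
By the Fourier transform in $z$, it suffices to show that for every $\kappa>0$
\[
\mu=\min_{F\in H^{2}_{0}(-\frac\pi2,\frac\pi2)\setminus\{0\}}\frac{\int(F''-\kappa^{2}F)^{2}}{\int(F'^{2}+\kappa^{2}F^{2})}\ge\sigma.
\]
Expanding in Dirichlet eigenfunctions gives $\mu\ge1+\kappa^{2}$. Put $\alpha=\frac\pi2\kappa$ and $\beta=\frac\pi2\sqrt{\mu-\kappa^{2}}\ge\frac\pi2$, so that $\mu=4(\alpha^{2}+\beta^{2})/\pi^{2}$. If $\beta\ge\pi$ then $\mu>4$, so let $\beta<\pi$.

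A minimizer can be taken even or odd, and it solves $(\de_{y}^{2}-\kappa^{2})(\de_{y}^{2}+\mu-\kappa^{2})F=0$. In the odd case the boundary conditions give $\beta\cot\beta=\alpha\coth\alpha$, which is impossible for $\frac\pi2\le\beta<\pi$. In the even case they give $\beta\tan\beta=-T$, where $T=\alpha\tanh\alpha$. This defines $\beta\in(\frac\pi2,\pi)$ as a smooth function of $\alpha$, and
\[
\frac{d}{d\alpha}(\alpha^{2}+\beta^{2})=\frac{2(\alpha^{2}+\beta^{2})\,T(T-1)}{\alpha\,(\beta^{2}-T+T^{2})}.
\]
Hence $\alpha^{2}+\beta^{2}$ is least when $T=1$, that is when $(\alpha,\beta)=(a,b)$.
\end{proof}

We regard the optimal profile as a function of $t=\cos y\in[0,1]$, with $0\le y\le\frac\pi2$. From now on a prime denotes the derivative in $t$, and $\xi=1-t$. Let
\[
f=\frac{\cosh ky}{\cosh a},\qquad g=\frac{\cos qy}{\cos b},\qquad W=\frac2\sigma(f-g),\qquad V=2(f+g).
\]
At $y=\frac\pi2$ we have $f=g=1$ and $\de_{y}f=\de_{y}g=\frac2\pi$. Hence $W$ has a double zero at $t=0$, and
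\begin{equation}
\label{ode}
(1-t^{2})W''-tW'-k^{2}W=2g.
\end{equation}
We write
\[
W=t^{2}r(t),\qquad m=-tr',\qquad\ell=t^{2}r''.
\]

\begin{lemma}
\label{lem:profile}
The function $r$ is smooth on $[0,1]$, and on this interval:
\begin{enumerate}
\item[(i)] $0<r\le1$, $\ 0\le\ell\le m\le0.0962$, and $m\le t\,(0.0962+0.1161\,\xi)\le0.2123\,t$;
\item[(ii)] $2r-m>0$ and $(2r-m)^{2}\le2.64+1.36\,\xi$;
\item[(iii)] $-1.02\le V\le\min\{4,\ 7.64\,\xi-1\}$;
\item[(iv)] there is a smooth function $h$ such that
\[
(1-2t^{2})h+t(1-t^{2})h'=4fg,\qquad\gamma:=2h-th'\ge5.79+1.79\,\xi.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For complex $\omega\neq0$, the differential equations of the left-hand sides give
\begin{equation}
\label{series}
\cos\omega y=\sum_{j\ge0}\xi^{j}\prod_{l=0}^{j-1}\frac{l^{2}-\omega^{2}}{(l+1)(2l+1)},\qquad
\frac{\sin\omega y}{\omega\sin y}=\sum_{j\ge0}\xi^{j}\prod_{l=1}^{j}\frac{l^{2}-\omega^{2}}{l(2l+1)},
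\end{equation}
and both series converge for $|\xi|<2$.

We take $\omega=ik$ and $\omega=q$ in the first one. Since $1<q^{2}<4$ and $\cos b<0$, the coefficients of $f$ and of $-g$ of order $j\ge2$ are positive, and each is at least twice the next. So $W=\sum W_{j}\xi^{j}$ with $0<W_{j+1}\le W_{j}/2$ for $j\ge2$. Dividing by $(1-\xi)^{2}$ and using the double zero at $\xi=1$, we get
\[
r=\sum_{j\ge0}r_{j}\xi^{j},\qquad r_{j}=\sum_{l\ge1}l\,W_{j+1+l},\qquad0<r_{j+1}\le\frac{r_{j}}2.
\]
By \eqref{numbers}, $r_{0}=W_{0}=0.85937\ldots$ and $r_{1}=W_{1}+2W_{0}=0.09615\ldots$ At $t=0$, equation \eqref{ode} and its derivative give $r=1$ and $r'=-\frac{2}{3\pi}=-0.21220\ldots$

The function $r$ is increasing and convex in $\xi$, so $0<r\le1$ and $m,\ell\ge0$. In
\[
m=(1-\xi)r_{\xi}=\sum_{j\ge0}\big((j+1)r_{j+1}-jr_{j}\big)\xi^{j}
\]
the coefficients with $j\ge1$ are nonpositive. Thus $m\le r_{1}$ and $m_{\xi}\le0$, and the latter implies $\ell\le m$. Moreover $r_{\xi}$ is convex, hence below its chord. This proves (i).

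The coefficients $(j+2)r_{j}-(j+1)r_{j+1}$ of $2r-m$ are positive, so $(2r-m)^{2}$ is convex in $\xi$. It is less than $2.64$ at $\xi=0$ and equals $4$ at $\xi=1$, which gives (ii).

The function $V$ increases with $y$, from $-1.0189\ldots$ to $4$. As functions of $\xi$, the convex $f$ lies below its chord and the concave $g$ lies below its tangent at $0$. Therefore
\[
f\le0.55244+0.44757\,\xi,\qquad g\le-1.06193+3.37033\,\xi,
\]
and (iii) follows.

For (iv), we define $h$ by $h\cos y\sin y=-4\int_{0}^{y}fg\,dy$. Differentiating gives the equation for $h$. The integral vanishes at $y=\frac\pi2$, because $\de_{y}(g\,\de_{y}f-f\,\de_{y}g)=\sigma fg$. With $\omega=q+ik$ and $h_{0}=-4/(\cosh a\cos b)=2.3465\ldots$, we have
\[
th=h_{0}\re\frac{\sin\omega y}{\omega\sin y}=h_{0}\Big(1-\sum_{j\ge1}\alpha_{j}\xi^{j}\Big),\qquad\sum_{j\ge1}\alpha_{j}=1,
\]
where the $\alpha_{j}$ are read from \eqref{series}. We claim that they are all positive. Indeed
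\[
\omega^{2}=2.5904\ldots+i\,2.7212\ldots,\qquad(1-\omega^{2})(4-\omega^{2})=-9.6468\ldots+i\,0.492\ldots,
\]
so $\alpha_{1}=0.5301\ldots$ and $\alpha_{2}=0.3215\ldots$ The last product has argument in $(\pi-0.06,\pi)$. For $l\ge3$ we have $l^{2}-\re\omega^{2}\ge l(l-1)$, so the factor $l^{2}-\omega^{2}$ decreases the argument by at most $2.73/(l(l-1))$. These amounts add up to $1.365$, hence the argument stays in $(\frac\pi2,\pi)$ and the claim holds.

It follows that $h=h_{0}\sum\beta_{j}\xi^{j}$ with $\beta_{j}=\sum_{l>j}\alpha_{l}>0$, where $\beta_{0}=1$, $\beta_{1}=0.4698\ldots$ and $\beta_{2}=0.1482\ldots$ In particular $h$ is smooth. Finally $\gamma=2h+(1-\xi)h_{\xi}$ satisfies
\[
\gamma|_{\xi=0}=h_{0}(2+\beta_{1})>5.79,\qquad\gamma_{\xi}=h_{\xi}+(1-\xi)h_{\xi\xi}\ge h_{0}(\beta_{1}+2\beta_{2})>1.79.\qedhere
\]
\end{proof}

\section{The membrane eigenfunction}
\label{sec:membrane}
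\subsection{Preliminaries}
In this section $\Omega$ is a bounded convex planar set whose boundary is smooth and has positive curvature. We denote by $\nu$ and $\tau$ its outer normal and counterclockwise tangent. We assume that $\lambda(\Omega)=1$, and we normalize the positive eigenfunction $u\in C^{\infty}(\bar\Omega)$ by
\[
-\Delta u=u,\qquad\int u^{4}=1.
\]
Unless otherwise indicated, integrals and norms $\|\cdot\|=\|\cdot\|_{L^{2}}$ are taken on $\Omega$. Note that $\|\nabla u\|=\|u\|$.

We use two classical results. The first is that $\log u$ is concave \cite{bl}. The second is the pair of inequalities of Sz.-Nagy \cite{nagy}: for $F\in H^{1}(\R)$,
\begin{equation}
\label{nagy}
\int_{\R}F^{4}\le\frac{1}{\sqrt3}\|F\|_{L^{2}(\R)}^{3}\|F'\|_{L^{2}(\R)},\qquad
\int_{\R}F^{6}\le\frac{4}{\pi^{2}}\|F\|_{L^{2}(\R)}^{4}\|F'\|_{L^{2}(\R)}^{2}.
\end{equation}

Let $\rho^{2}=u^{2}+|\nabla u|^{2}$ be the function considered by Payne and Stakgold \cite{ps}. It is positive on $\bar\Omega$ by Hopf's lemma. We set
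\[
S=\nabla u\otimes\nabla u-u\nabla^{2}u=-u^{2}\nabla^{2}\log u,\qquad\widetilde S=\rho^{2}I-S,\qquad\D=\frac12\int\det S.
\]
The matrix $S$ is smooth on $\bar\Omega$ and positive semidefinite. The equation for $u$ gives $\tr S=\rho^{2}$ and $\dive S=0$, so in particular $\widetilde S$ is the cofactor matrix of $S$. On $\de\Omega$,
\begin{equation}
\label{boundary}
S=|\nabla u|^{2}\,\nu\otimes\nu,\qquad\widetilde S=|\nabla u|^{2}\,\tau\otimes\tau.
\end{equation}
For a unit vector $e$ we write $u_{e}=\nabla u\cdot e$, $S_{ee}=Se\cdot e$, and
\[
\delta_{e}=\int u^{2}u_{e}^{2},\qquad M_{e}=\int|\nabla u|^{2}u_{e}^{2},\qquad L_{e}=\frac12\int_{\de\Omega}|\nabla u|^{2}\,|\nu\cdot e|\,d\mathcal H^{1}.
\]

\begin{lemma}
\label{lem:identities}
For every unit vector $e$,
\begin{equation}
\label{id1}
\D=3\delta_{e}-M_{e},\qquad\int|Se|^{2}=8\delta_{e}-3\D.
\end{equation}
Moreover,
\begin{equation}
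\label{id2}
\int u^{2}|\nabla u|^{2}=\frac13,\qquad\int|\nabla u|^{4}=1-2\D,\qquad\int\widetilde S\nabla u\cdot\nabla u=\D.
\end{equation}
\end{lemma}
\begin{proof}
For every smooth $G$,
\begin{equation}
\label{parts}
\int u\nabla u\cdot\nabla G=\int(u^{2}-|\nabla u|^{2})G.
\end{equation}
The choice $G=u^{2}$ gives the first identity in \eqref{id2}, and $G=u_{e}^{2}$ gives $\int u\nabla u\cdot\nabla(u_{e}^{2})=\delta_{e}-M_{e}$. Since $Se=2u_{e}\nabla u-\nabla(uu_{e})$ is divergence-free and $uu_{e}$ vanishes on $\de\Omega$,
\[
\int|Se|^{2}=2\int u_{e}\,Se\cdot\nabla u=2M_{e}-\int u\nabla u\cdot\nabla(u_{e}^{2})=3M_{e}-\delta_{e}.
\]
Integrating by parts in the direction $e$, we also have
\[
\int\rho^{2}S_{ee}=2\int\rho^{2}u_{e}^{2}+\int uu_{e}\,\de_{e}\rho^{2}=2(\delta_{e}+M_{e})+2\delta_{e}+(\delta_{e}-M_{e})=5\delta_{e}+M_{e}.
\]
By the Cayley--Hamilton theorem $\det S=\rho^{2}S_{ee}-|Se|^{2}$, and \eqref{id1} follows. Adding the identities $\D=3\delta_{e}-M_{e}$ for two orthogonal directions, we get $2\D=1-\int|\nabla u|^{4}$. Finally, \eqref{parts} with $G=|\nabla u|^{2}$ gives
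\[
\int S\nabla u\cdot\nabla u=\frac32\int|\nabla u|^{4}-\frac16=\frac43-3\D,
\]
while $\int\rho^{2}|\nabla u|^{2}=\frac43-2\D$.
\end{proof}

\begin{lemma}
\label{lem:force}
For every unit vector $e$,
\[
L_{e}\ge\frac2\pi\,\frac{\|u_{e}\|^{3}}{\|u\|}.
\]
\end{lemma}
\begin{proof}
Let $c=\|u_{e}\|/\|u\|$ and $Y=\arctan(-u_{e}/(cu))$. Then $|Y|\le\frac\pi2$ and
\[
\dive(Y\,Se)=Se\cdot\nabla Y=\frac{c\,|Se|^{2}}{c^{2}u^{2}+u_{e}^{2}}\ge\frac{c\,S_{ee}^{2}}{c^{2}u^{2}+u_{e}^{2}}.
\]
We integrate on $\{u>\eps\}$ and let $\eps\to0$. By \eqref{boundary}, the Cauchy--Schwarz inequality and $\int S_{ee}=2\|u_{e}\|^{2}$,
\[
\pi L_{e}\ge\int\frac{c\,S_{ee}^{2}}{c^{2}u^{2}+u_{e}^{2}}\ge\frac{4c\,\|u_{e}\|^{4}}{c^{2}\|u\|^{2}+\|u_{e}\|^{2}}=\frac{2\|u_{e}\|^{3}}{\|u\|}.\qedhere
\]
\end{proof}

\subsection{Choice of the longitudinal direction}
On a strip, $u$ is constant in one direction and $\D=0$. The next result says that on any convex set there is a direction in which the variation of $u$ is bounded by $\D$.

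\begin{prop}
\label{prop:direction}
There are orthonormal coordinates $(y,z)$ in which the quantities
\[
d=\frac{\|u_{z}\|^{2}}{\|u\|^{2}}\in(0,1),\qquad\delta=\int u^{2}u_{z}^{2},\qquad\theta=\frac{\pi\sqrt d}{(1-d)^{3/2}}
\]
satisfy
\begin{gather}
\label{Dlower}
\D\ge\frac{\sqrt3}{2\pi}\,d\,\max\Big\{1-d,\frac12\Big\},\\
\label{deltaupper}
\delta\le\frac{3+2\theta}{8}\,\D.
\end{gather}
\end{prop}
\begin{proof}
Since $\dive S=0$, the rows of $\widetilde S$ are gradients. So there is a smooth map $\Phi\colon\bar\Omega\to\R^{2}$ with $\nabla\Phi=\widetilde S$. By \eqref{boundary}, the closed curve $\Phi|_{\de\Omega}$ has velocity $|\nabla u|^{2}\tau$. Its tangent turns monotonically through an angle $2\pi$, hence it bounds a convex body $K$ (compare \cite[\S4]{deng}). By Green's formula,
\[
|K|=\int\det\nabla\Phi=2\D.
\]
We choose the $z$-axis parallel to a diameter of $K$, and we write $L_{y},L_{z}$ for $L_{e_{y}},L_{e_{z}}$. The projections of $K$ on the $z$-axis and on the $y$-axis have lengths $L_{y}=\diam K$ and $L_{z}\le L_{y}$ respectively. The set $K$ contains two triangles, one possibly degenerate, which have the diameter as common base and whose heights add up to $L_{z}$. Thus
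\begin{equation}
\label{area}
L_{y}L_{z}\le2|K|=4\D.
\end{equation}
Also, by Lemma \ref{lem:force},
\begin{equation}
\label{forces}
L_{y}\ge\frac2\pi(1-d)^{3/2}\|u\|^{2},\qquad L_{y}\ge L_{z}\ge\frac2\pi d^{3/2}\|u\|^{2}.
\end{equation}

Let us prove \eqref{Dlower}. Extend $u$ by zero and put $F(z)=\|u(\cdot,z)\|_{L^{2}(\R)}$, so that $\|F'\|_{L^{2}(\R)}\le\|u_{z}\|$. We apply the first inequality in \eqref{nagy} on each line $z=\text{const}$, and then the second one to $F$. This gives
\[
1=\int u^{4}\le\frac{\|u_{y}\|}{\sqrt3}\Big(\int_{\R}F^{6}\Big)^{1/2}\le\frac{2}{\sqrt3\,\pi}\sqrt{d(1-d)}\,\|u\|^{4}.
\]
Together with \eqref{area} and \eqref{forces}, it yields
\[
\D\ge\frac{\sqrt3}{2\pi}\,d(1-d)\qquad\text{and}\qquad\D\ge\frac{\sqrt3}{2\pi}\,\frac{d^{3}}{\sqrt{d(1-d)}}.
\]
For $d\ge\frac12$ the last fraction is at least $d/2$, so \eqref{Dlower} holds.

To prove \eqref{deltaupper}, let $\psi=\Phi\cdot e_{y}$. Then $\nabla\psi=\widetilde Se_{y}=(S_{zz},-S_{yz})$, so $|\nabla\psi|=|Se_{z}|$ and $\psi$ is nondecreasing in $y$. Hence the values of $\psi$ lie in the range of its boundary values, which is an interval of length $L_{z}$. Adding a constant, we may assume that $|\psi|\le L_{z}/2$. By \eqref{boundary} we have $\de_{\nu}\psi=0$ on $\de\Omega$, and in $\Omega$
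\[
\Delta\psi=\de_{y}\rho^{2}=2(u_{z}u_{yz}-u_{y}u_{zz}).
\]
Therefore
\[
\int|Se_{z}|^{2}=-\int\psi\Delta\psi\le L_{z}\|\nabla u\|\,\|\nabla u_{z}\|.
\]
Since $|\nabla u_{z}|^{2}=u_{zz}\Delta u-\det\nabla^{2}u$, denoting by $H$ the curvature of $\de\Omega$ we find
\[
\|\nabla u_{z}\|^{2}=\|u_{z}\|^{2}-\int\det\nabla^{2}u=\|u_{z}\|^{2}-\frac12\int_{\de\Omega}H|\nabla u|^{2}\,d\mathcal H^{1}\le\|u_{z}\|^{2}.
\]
Using \eqref{id1}, \eqref{area} and \eqref{forces}, we conclude that
\[
8\delta-3\D\le L_{z}\sqrt d\,\|u\|^{2}\le\frac{4\D}{L_{y}}\sqrt d\,\|u\|^{2}\le2\theta\D.\qedhere
\]
\end{proof}

\section{Maximization of the buckling load in convex domains}
\label{sec:main}

\begin{theorem}
\label{main}
For every bounded convex open set $\Omega\subset\R^{2}$,
\begin{equation}
\label{maineq}
\Lambda(\Omega)\le\sigma\lambda(\Omega)-\frac{1}{10\,(\diam\Omega)^{2}},
\end{equation}
with $\sigma$ given by \eqref{sigma}. The supremum of $\Lambda/\lambda$ among such sets is equal to $\sigma$, and it is not attained.
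\end{theorem}

The proof uses two different test functions, according to the size of $d$. We work in the setting of Section \ref{sec:membrane}, with the coordinates of Proposition \ref{prop:direction}. For a real function $w\in H^{2}_{0}(\Omega)$ and $\kappa\ge0$, let $U=we^{i\kappa z}$ and
\begin{equation}
\label{F}
\begin{aligned}
\F(w,\kappa)&=\int|\Delta U|^{2}-\sigma\int|\nabla U|^{2}\\
&=\int(\Delta w-\kappa^{2}w)(\Delta w-\kappa^{2}w+\sigma w)+4\kappa^{2}\int w_{z}^{2}.
\end{aligned}
\end{equation}
When $d$ is not too small, Payne's function $w=u^{2}$ is enough.

\begin{lemma}
\label{lem:fat}
If $d\ge\frac1{20}$, then $\F(u^{2},\kappa)\le-0.4\,\D$ for some $\kappa$ with $\kappa^{2}\le\frac12$.
\end{lemma}
\begin{proof}
For $w=u^{2}$ we have $\Delta w=2|\nabla u|^{2}-2u^{2}$, and \eqref{id2} gives
\[
\int(\Delta w)^{2}=\frac{16}3-8\D,\qquad\int|\nabla w|^{2}=\frac43,\qquad\int w^{2}=1,\qquad\int w_{z}^{2}=4\delta.
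\]
Hence, by \eqref{numbers} and \eqref{deltaupper},
\begin{align*}
\F(u^{2},\kappa)&=\frac43(4-\sigma)-\Big(\sigma-\frac83\Big)\kappa^{2}+\kappa^{4}-8\D+16\kappa^{2}\delta\\
&\le0.324-1.09\,\kappa^{2}+\kappa^{4}-\big(8-(6+4\theta)\kappa^{2}\big)\D.
\end{align*}
We use \eqref{Dlower}, where $\frac{\sqrt3}{2\pi}>0.2756$, and the fact that $\theta$ increases with $d$. There are three cases:
\[
\begin{array}{c|c|c|c|c}
&\kappa^{2}&\theta\le&\D\ge&\F(u^{2},\kappa)\le\\[2pt]
\hline
1/20\le d\le1/10&1/2&1.17&0.013&0.029-2.66\,\D\\[2pt]
1/10\le d\le1/5&1/3&1.97&0.0248&0.072-3.37\,\D\\[2pt]
1/5\le d&0&&0.044&0.324-8\,\D
\end{array}
\]
In each row the last entry is at most $-0.4\,\D$.
\end{proof}

When $d$ is small we need the exact profile of the strip. We set
\[
t=\frac{u}{\rho}\in[0,1],\qquad w=\rho^{2}W(t)=u^{2}r(t).
\]
The function $w$ is smooth on $\bar\Omega$ and vanishes on $\de\Omega$ together with its gradient, so it belongs to $H^{2}_{0}(\Omega)$. On the strip, where $u=\cos y$ and $\rho=1$, it is the optimal profile.

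\begin{lemma}
\label{lem:thin}
If $d\le\frac1{20}$, then $\F(w,k)\le-0.15\,\D$. Moreover $0\le w\le u^{2}$ and $|\nabla w|\le2u|\nabla u|$.
\end{lemma}
\begin{proof}
\emph{Step 1: the Laplacian of $w$.} Let
\[
N=\frac{S}{\rho^{2}},\qquad v=-\frac{\nabla u}{\rho},\qquad s=|v|^{2}=1-t^{2},\qquad X=(I-N)v\cdot v,\qquad\eta=\det N.
\]
The matrix $N$ is positive semidefinite with trace $1$. Hence $N^{2}=N-\eta I$, and
\begin{equation}
\label{algebra}
Nv\cdot v=s-X,\qquad|Nv|^{2}=s-X-s\eta,\qquad|N|^{2}=1-2\eta.
\end{equation}
By \eqref{id2} and the definition of $\D$,
\begin{equation}
\label{defects}
\int\rho^{4}X=\D,\qquad\int\rho^{4}\eta=2\D.
\end{equation}
The field $p=-\nabla\log u=v/t$ satisfies $\nabla p=N/t^{2}$ and $\dive p=1+|p|^{2}=t^{-2}$. Differentiating $t=(1+|p|^{2})^{-1/2}$, and using $\Delta p=\nabla|p|^{2}$, we obtain
\[
\nabla t=-Nv,\qquad t\Delta t=3|Nv|^{2}-2Nv\cdot v-|N|^{2}.
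\]
Since $\nabla(u^{2})=-2\rho^{2}tv$ and $\Delta(u^{2})=2\rho^{2}(1-2t^{2})$, it follows that
\[
\frac{\Delta w}{\rho^{2}}=2(1-2t^{2})r-m\big(2Nv\cdot v+3|Nv|^{2}-|N|^{2}\big)+\ell|Nv|^{2}.
\]
We insert \eqref{algebra}. The terms without $X$ and $\eta$ add up to $(1-t^{2})W''-tW'$. So, by \eqref{ode},
\[
\Delta w-k^{2}w=\rho^{2}(2g+\zeta),\qquad\zeta=(5m-\ell)X+\big((1-3t^{2})m-s\ell\big)\eta.
\]
As $\sigma w=2\rho^{2}(f-g)$, formula \eqref{F} becomes
\[
\F(w,k)=\int\rho^{4}\big(4fg+V\zeta+\zeta^{2}\big)+4k^{2}\int w_{z}^{2}.
\]

\emph{Step 2: the first integral.} Let $h$ and $\gamma$ be as in Lemma \ref{lem:profile}(iv). We have $u\nabla u=-\rho^{2}tv$ and $\nabla\rho^{2}=-2\rho^{2}(I-N)v/t$, whence
\[
\dive\big(\rho^{2}h(t)\,u\nabla u\big)=\rho^{4}\big((1-2t^{2})h+tsh'+(2h-th')X\big)=\rho^{4}(4fg+\gamma X).
\]
This vector field vanishes on $\de\Omega$. Therefore
\begin{equation}
\label{F2}
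\F(w,k)=\int\rho^{4}\big(-\gamma X+V\zeta+\zeta^{2}\big)+4k^{2}\int w_{z}^{2}.
\end{equation}
We estimate the integrand pointwise by Lemma \ref{lem:profile}.

The coefficient of $X$ in $-\gamma X+V\zeta$ is at most $-\gamma+5mV_{+}$. Now
\[
5m\le(1-\xi)(0.481+0.581\,\xi)\le0.627-0.481\,\xi,
\]
and for every real $\xi$
\[
(7.64\,\xi-1)(0.627-0.481\,\xi)-1.79\,\xi\le0.2.
\]
So this coefficient is at most $-5.59$.

The coefficient of $\eta$ in $\zeta$ lies between $-2t^{2}m$ and $(1-3t^{2})m$. Its product with $V$ is at most $4\cdot0.2123\,\max_{[0,1]}(t-3t^{3})<0.2$ where $V\ge0$, and at most $1.02\cdot2\cdot0.0962<0.2$ where $V<0$.

To bound $\zeta^{2}$, let $n$ be a unit vector parallel to $v$ (any unit vector if $v=0$) and let $x=1-Nn\cdot n\in[0,1]$. Then $X=sx$ and $\eta\le x(1-x)$, so
\[
-2m\eta\le\zeta\le ms(5x+\eta)\le ms\,x(6-x).
\]
Since $x(6-x)^{2}\le25$ and $\eta\le\frac14$, we get $\zeta^{2}\le25m^{2}X+m^{2}\eta\le0.24\,X+0.01\,\eta$.

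Adding these estimates and using \eqref{defects}, we arrive at
\begin{equation}
\label{gain}
\int\rho^{4}\big(-\gamma X+V\zeta+\zeta^{2}\big)\le-5.35\,\D+0.21\cdot2\D=-4.93\,\D.
\end{equation}

\emph{Step 3: the second integral.} The gradient of $w$ is
\[
\nabla w=u\,(2rI-mN)\nabla u=(2r-m)\,u\nabla u-m\,u\rho\,(I-N)v.
\]
Since $0\le m<2r\le2$, the first expression gives $|\nabla w|\le2u|\nabla u|$, and clearly $0\le w\le u^{2}$. Since $|(I-N)v|^{2}\le X$ and $u\le\rho$, the second expression and \eqref{defects} give
\[
\|w_{z}\|\le\|(2r-m)uu_{z}\|+0.0962\sqrt\D.
\]
For $d\le\frac1{20}$ we have $\theta<0.76$, so $\delta\le\frac47\D$ by \eqref{deltaupper}. Consider the probability density $u^{2}u_{z}^{2}/\delta$. By \eqref{id1}, the mean of $|p|^{2}$ with respect to it is
\[
\frac{M_{e_{z}}}{\delta}=3-\frac\D\delta\le\frac54.
\]
Now $\xi=1-(1+|p|^{2})^{-1/2}$ is a concave increasing function of $|p|^{2}$. By Jensen's inequality, the mean of $\xi$ is at most $\frac13$. Then Lemma \ref{lem:profile}(ii) yields
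\[
\|(2r-m)uu_{z}\|^{2}\le\Big(2.64+\frac{1.36}{3}\Big)\delta\le1.77\,\D.
\]
Consequently
\[
4k^{2}\int w_{z}^{2}\le4k^{2}\big(\sqrt{1.77}+0.0962\big)^{2}\D\le4.75\,\D,
\]
and the assertion follows from \eqref{F2} and \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both $\Lambda$ and $\lambda$ are monotone under inclusion and homogeneous of degree $-2$. Hence they are continuous under Hausdorff convergence of convex bodies. By approximation and scaling, it is enough to prove \eqref{maineq} when $\de\Omega$ is smooth with positive curvature and $\lambda(\Omega)=1$.

Lemmas \ref{lem:fat} and \ref{lem:thin} provide a nonzero function $U=we^{i\kappa z}\in H^{2}_{0}(\Omega)$ with
\[
\int|\Delta U|^{2}-\sigma\int|\nabla U|^{2}\le-0.15\,\D,\qquad\int|\nabla U|^{2}\le\frac43+k^{2}<2.
\]
Thus $\Lambda(\Omega)\le\sigma-0.075\,\D$. By \eqref{Dlower} we have $\D\ge0.1378\,d$, and the Poincar\'e inequality on the chords parallel to the $z$-axis gives $d\ge\pi^{2}/(\diam\Omega)^{2}$. Since $0.075\cdot0.1378\,\pi^{2}>\frac1{10}$, inequality \eqref{maineq} is proved.

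Finally, let $R_{L}=(-\frac\pi2,\frac\pi2)\times(0,L)$. Then $\lambda(R_{L})=1+\pi^{2}/L^{2}$, while $\Lambda(R_{L})\ge\sigma$ by Proposition \ref{prop:strip}. Hence $\Lambda(R_{L})/\lambda(R_{L})\to\sigma$ as $L\to\infty$.
\end{proof}

\begin{rem}
The same rectangles satisfy $\sigma\lambda(R_{L})-\Lambda(R_{L})\le\sigma\pi^{2}/L^{2}$. So the remainder in \eqref{maineq} has the optimal order. The theorem also shows that along every maximizing sequence for $\Lambda/\lambda$ the product $\lambda(\Omega)(\diam\Omega)^{2}$ diverges.
\end{rem}

\section{Remarks and Open Problems}
In a simply connected planar domain, $\Lambda(\Omega)$ is also the first eigenvalue of the Stokes operator with no-slip boundary condition (see \cite{k}). Theorem \ref{main} then says that in a convex container the incompressibility constraint raises the slowest viscous decay rate by a factor less than $\sigma$, and that this factor is optimal.

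Some geometric assumption is necessary. If we remove from a square a finite grid of points, $\lambda$ does not change. On the other hand $\Lambda$ diverges as the grid is refined, because $H^{2}_{0}$ embeds compactly in $H^{1}_{0}$ and in the continuous functions. This suggests the following question.

\vskip .2cm\textbf{Open Problem 1.} \textit{Determine the supremum of $\Lambda/\lambda$ among simply connected planar domains.}\vskip .2cm

We have not tried to optimize the coefficient $\frac1{10}$ in \eqref{maineq}.

\vskip .2cm\textbf{Open Problem 2.} \textit{Determine the infimum of $(\sigma\lambda(\Omega)-\Lambda(\Omega))(\diam\Omega)^{2}$ among convex planar sets.}\vskip .2cm

Our result is confined to the plane. The test functions of Section \ref{sec:main} make sense in any dimension, and slabs still have ratio $\sigma$. However, the construction of the body $K$ in Proposition \ref{prop:direction} is two-dimensional.

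\vskip .2cm\textbf{Open Problem 3.} \textit{Decide whether $\Lambda(\Omega)<\sigma\lambda(\Omega)$ for every bounded convex open set $\Omega\subset\R^{3}$.}\vskip .2cm

\end{document}
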